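\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\set}{set}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Phylogenetic Invariants of Group-Based Models with a Molecular Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which group-based models with a molecular clock have invariants generated in bounded degree on rooted binary trees: they are exactly the models with a single rate parameter. For the Jukes-Cantor model, the toric ideal of every such tree is generated in degree at most three. For both Kimura models, and for the general group-based model of every abelian group of order at least three, the largest degree of a minimal generator over trees with $n$ leaves is $2^{\Theta(n)}$. For the Kimura 3-parameter model, almost every tree admits a probability distribution that lies outside the variety of the model and satisfies all invariants up to degree $2^{n^{1-o(1)}}$. Without a clock, degree four suffices for both Kimura models. So the principle that the invariants of a tree are assembled from those of its nodes fails under a molecular clock.
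\end{abstract}

\section{Introduction}

A phylogenetic model describes how the nucleotide at one site of a genome changes along the branches of an evolutionary tree. The polynomials that vanish on all of the resulting distributions at the leaves are the \emph{phylogenetic invariants} of the model. The best understood models are the \emph{group-based} ones, whose invariants form a toric ideal after a discrete Fourier transform \cite{ES}. They include the two-state Cavender-Farris-Neyman (CFN) model and three standard models for DNA: the Jukes-Cantor (JC), Kimura 2-parameter (K2P) and Kimura 3-parameter (K3P) models.

The central structural fact about these ideals is that their generators are local. Sturmfels and Sullivant \cite{SS} built the invariants of a tree from the invariants of its nodes and from quadrics attached to its edges. On binary trees this gives generators of degree at most $2$, $3$, $4$ and $4$ for the four models above, whatever the number of leaves. Draisma and Kuttler \cite{DK} extended the principle to equivariant models. Micha\l{}ek and Ventura proved that the general group-based model of each finite abelian group has a degree bound valid on all trees \cite{MV1}, and that this bound is four for K3P \cite{MV2}.

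These theorems allow independent parameters on every edge. A \emph{molecular clock} requires instead that one process run at one speed on the whole tree, with all leaves equally far from the root. This assumption is what allows a tree to be rooted and dated from sequence data. It also ties distant edges together, so the gluing arguments no longer apply. Hendy and Penny \cite{HP} studied linear invariants under a clock, and Chor, Hendy and Snir \cite{CHS} analyzed the JC model with a clock on three leaves. The closest work to ours is that of Coons and Sullivant \cite{CS}, who proved that the CFN ideal with a clock has a quadratic Gr\"obner basis on every binary tree. Their invariants were applied to identifiability in \cite{CH}. The method of \cite{CS} is specific to two states, and models with more states were left there for future work. We know of no previous generating set for a DNA model with a clock on arbitrary binary trees.

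We settle the question of bounded degree for all group-based models, and we find the order of growth for each of the DNA models.

\begin{thm*}
Fix a group-based model on a finite abelian group $G$ with $|G|\geq 3$, with $r$ rate parameters and a molecular clock. For a rooted binary tree $T$, let $I_T$ be its ideal of invariants (Definition \ref{def:ideal}). Let $d(n)$ be the largest degree of a minimal generator of $I_T$ over all trees with $n$ leaves.
\begin{enumerate}
\item If $r=1$, as in the JC model, then $d(n)=3$ for all $n\geq 3$. (Theorem \ref{thm:jc})
\item If $r\geq 2$, then $d(n)\geq \lfloor n/6\rfloor$ for all $n\geq 12$. (Theorem \ref{thm:linear})
\item For K2P, for K3P, and for the general group-based model on $G$, we have $d(n)=2^{\Theta(n)}$. (Proposition \ref{prop:upper} and Theorem \ref{thm:exp})
\item Consider K3P, fix $\delta>0$, and let $T$ be a uniform or Yule-Harding random tree with $n$ leaves. With probability tending to one, there is a strictly positive probability distribution that is not in the variety of $I_T$ and satisfies every invariant of degree at most $2^{n^{1-\delta}}$. (Corollary \ref{cor:random})
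\end{enumerate}
\end{thm*}

Together with \cite{CS}, the first two statements say that the degree is bounded if and only if $r=1$. The last shows that the failure for K3P is not confined to specially built trees, and that it persists if one asks only for equations that cut out the variety inside the probability simplex. The invariants of high degree are needed where some Fourier coordinates vanish; elsewhere a clock adds only linear equations (Proposition \ref{prop:torus}). We do not determine the rate of growth of $d(n)$ for the remaining models with $r\geq2$.

Our proofs use the tableaux of \cite{SS} and the correspondence between generators and Markov bases \cite{DS}. The upper bound for JC adapts the augmenting paths of network flow theory. The lower bounds encode arithmetic in the fibers of a monomial map, a strategy that De Loera and Onn \cite{DO} used for three-way contingency tables.

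Section 2 fixes terminology for trees. Section 3 describes the models and gives general tools for bounding degrees. Section 4 treats models with one rate. Section 5 proves the linear and exponential lower bounds, and Section 6 treats K3P on typical trees.

\section{Preliminaries on Trees}

All trees are rooted and binary, and a single leaf counts as a tree. We write $o$ for the root and $v',v''$ for the children of an internal node $v$. A \emph{clade} consists of a node and all of its descendants. The \emph{height} of a tree is the largest number of edges on a path from the root to a leaf. The \emph{restriction} of a tree to a set of leaves is the subtree that they span, with nodes that have only one child suppressed.

We use one fact about random trees. For every fixed tree $S$, the number of clades isomorphic to $S$ in a random tree with $n$ leaves, divided by $n$, converges in probability to a positive constant. This holds for both the uniform and the Yule-Harding distribution, whose shapes are those of conditioned binary Galton-Watson trees and of random binary search trees \cite{Aldous}.

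\begin{definition}
A \emph{flow} on $T$ is a function $f$ from the nodes of $T$ to $G$ such that $f(v)=f(v')+f(v'')$ at every internal node. It is \emph{closed} if $f(o)=0$. The \emph{type} of $f$ at $v$ is the triple $(f(v'),f(v'');f(v))$.
\end{definition}

\section{Group-Based Models with a Molecular Clock}

In this section we derive the monomial parametrization of the models and translate questions about degrees into questions about tables of flows.

\subsection{The Parametrization}

In a group-based model the states are the elements of $G$, the root distribution is uniform, and the rate of substitution from $g$ to $h$ depends only on $h-g$. Identify $G$ with its dual. The rate matrix then has eigenvalues $\lambda_g$ for $g\in G$, with $\lambda_0=0$ and $\lambda_{-g}=\overline{\lambda_g}$. A model is specified by prescribing which eigenvalues coincide.

\begin{definition}
A \emph{model with $r$ rate parameters} is given by a partition of $G\setminus\{0\}$ into $r$ \emph{blocks} such that the negative of every block is a block. It consists of the rate matrices for which $\lambda$ is constant on blocks. Let $\eps(g)\in\Z^r$ be the unit vector of the block containing $g$, and let $\eps(0)=0$.
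\end{definition}

The \emph{general group-based model} is the partition into singletons. For $G=\Z_2$ it is the CFN model. For $G=\Z_2\times\Z_2$, the partitions into one, two and three blocks give JC, K2P and K3P.

For a flow $f$, define the \emph{counts} $y_v(f)=\eps(f(v))$ and the \emph{clock vector} $x(f)$, whose component at an internal node $v$ is
\begin{equation}\label{eq:x}
x_v=y_{v'}+y_{v''}-y_v .
\end{equation}
Write $|\cdot|$ for the sum of the coordinates of a vector. If $f$ vanishes at a child of $v$, then $x_v(f)=0$. Otherwise $|x_v(f)|=2$ if $f(v)=0$, in which case we say that $f$ \emph{cancels} at $v$, and $|x_v(f)|=1$ if $f(v)\neq 0$.

The Fourier coordinates of the distribution at the leaves are indexed by flows. By \cite{ES}, they vanish unless the flow is closed, and then $q_f=\exp(\sum_{v\neq o}\lambda_{f(v)}\ell_v)$, where $\ell_v$ is the length of the edge above $v$. Under a clock each node has an age $\tau_v$, the leaves have age zero, and edge lengths are differences of ages. Let $z_{v,C}=\exp(\lambda_C\tau_v)$ for each internal node $v$ and block $C$. Collecting terms gives $q_f=z^{x(f)}$.

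\begin{definition}\label{def:ideal}
The ideal $I_T\subset\C[q_f: f\text{ closed}]$ is the kernel of the map $q_f\mapsto s\,z^{x(f)}$, and $V_T$ is its projective variety. Let $\gen(T)$ be the least $d$ such that the elements of $I_T$ of degree at most $d$ generate it. Let $\set(T)\leq\gen(T)$ be the least $d$ such that their zero set is $V_T$.
\end{definition}

This is exactly the homogeneous vanishing ideal of the model. Indeed, every choice of the $\lambda_C$ near $-1$ that respects conjugation gives positive rates, so we may choose the $\lambda_C$ linearly independent over $\mathbb{Q}$. Distinct monomials in $z$ are then linearly independent functions of the ages. For the CFN model, $x(f)/2$ is the top-vector of \cite{CS}, and $I_T$ is the ideal studied there, up to linear forms that identify variables.

\begin{example}\label{ex:three}
For JC on three leaves, record $x$ at the lower internal node and then at the root. The clock vectors are $(0,0)$, $(2,0)$, $(0,2)$ and $(1,2)$. If we index the variables by these vectors, then modulo linear forms $I_T$ is generated by the cubic $q_{00}q_{12}^2-q_{20}q_{02}^2$.
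\end{example}

\subsection{Tables and Moves}

A \emph{table} of size $m$ is a multiset of $m$ flows, called its \emph{rows}. A \emph{weighted table} of size $m$ is a nonnegative real combination of flows with total weight $m$. We extend $x$ and $y$ linearly. Monomials correspond to tables of closed flows, and $I_T$ is spanned by the binomials $q^M-q^{M'}$ in which $M$ and $M'$ have the same size and clock vector. A \emph{fiber} is the set of all tables of closed flows with a given size and clock vector. A \emph{move of degree $d$} changes at most $d$ rows and stays in the fiber. By \cite{DS}, $\gen(T)\leq d$ if and only if every fiber is connected by moves of degree $d$.

We use two observations from \cite{SS}. First, suppose that a multiset of $m$ types is given at each internal node, and that adjacent multisets agree on the values at the node they share. Then they can be glued into a table. Second, two tables with the same multiset of types at every node are connected by moves of degree two. To see this, work down from the root, and at each node $v$ exchange the parts below $v$ of rows that have the same value at $v$.

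\begin{prop}\label{prop:upper}
For every fixed model, $\gen(T)\leq 2^{O(n)}$ for all trees $T$ with $n$ leaves.
\end{prop}

\begin{proof}
Record a table by the vector $\mu$ that counts each type at each internal node. It has $N\leq |G|^2n$ entries. The difference of two such vectors from one fiber satisfies a homogeneous linear system, which expresses agreement between adjacent nodes, equality of sizes and equality of clock vectors. Each column of this system has $\ell^1$-norm at most $7$, so all minors are at most $7^N$ in absolute value. Hence every integer solution is a sign-compatible sum of integer solutions $\nu$ with entries at most $N7^N$ in absolute value \cite[Chapter 4]{Sturmfels}. To pass from $\mu$ to $\mu+\nu\geq0$, select at most $N^27^N$ rows whose type counts $\mu^0$ satisfy $\mu^0+\nu\geq0$, and replace them by a table glued from $\mu^0+\nu$. When the type counts agree, finish with moves of degree two.
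\end{proof}

\begin{lemma}\label{lem:clade}
If $S$ is a clade of $T$, then $\gen(T)\geq\gen(S)$ and $\set(T)\geq\set(S)$.
\end{lemma}

\begin{proof}
A closed flow has $|x_v|=0$ at all internal nodes outside $S$ if and only if it is a closed flow on $S$ extended by zero. Since $|x_v|\geq0$, if one term of a binomial in $I_T$ uses only such flows, then so does the other. So fibers of $S$ are fibers of $T$, and a zero of the elements of $I_S$ of degree at most $d$ extends by zeros to one for $I_T$.
\end{proof}

The next lemma gives our set-theoretic lower bounds.

\begin{lemma}\label{lem:point}
Let $W$ be a weighted table of closed flows and let $v$ be a node. Let $\Lambda$ be the span of the vectors $y_v(W')-y_v(W)$, where $W'$ ranges over the weighted tables of closed flows with the same size and clock vector as $W$. Suppose that $\Lambda$ is not spanned by its integer vectors with entries in $[-d,d]$. Then $\set(T)>d$.

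If moreover $G=\Z_2\times\Z_2$ and the zero flow occurs in $W$, then some strictly positive probability distribution outside $V_T$ satisfies all invariants of degree at most $d$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of flows that occur in some $W'$. By averaging, one such table $W^*$ has support $\Phi$. Choose a linear form $\psi$ that vanishes on the short integer vectors of $\Lambda$ but not on $\Lambda$. Put $q_f=\exp\psi(y_v(f))$ for $f\in\Phi$, and $q_f=0$ otherwise.

Let $q^M-q^{M'}\in I_T$ have degree at most $d$. If neither table is supported in $\Phi$, both terms vanish. If $M$ is supported in $\Phi$, then $W^*+\eta(M'-M)$ is nonnegative for small $\eta>0$. So $M'$ is supported in $\Phi$, and $y_v(M')-y_v(M)$ is a short integer vector of $\Lambda$. The two terms are then equal at our point. On the other hand, some real combination of elements of $\Phi$ has size zero, clock vector zero and $\psi(y_v)\neq0$. The first two conditions are rational, so some integer combination has the same properties. It gives a binomial in $I_T$ that does not vanish at our point.

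For the last statement, multiply $q_f$ by $\eta^{|x(f)|}$ with $\eta>0$. This does not change which binomials of $I_T$ vanish. The coordinate of the zero flow is $1$. Every other closed flow cancels somewhere, so its coordinate tends to $0$ with $\eta$. The characters of $G$ are real, so the inverse Fourier transform is a real vector with sum one that tends to the uniform distribution.
\end{proof}

The zero coordinates in this construction are unavoidable for the Kimura models. Let $X_T\supset V_T$ be the variety without a clock, parametrized by $q_f=s\prod_{v\neq o}a_v^{y_v(f)}$. For K2P and K3P it is defined in degree four \cite{SS}.

\begin{prop}\label{prop:torus}
A point of $X_T$ with no zero coordinate lies in $V_T$ if and only if it satisfies the linear forms in $I_T$.
\end{prop}

\begin{proof}
Such a point comes from nonzero parameters $a_{v,C}$. Take a leaf on each side of the root. The flow with $g$ at one, $-g$ at the other and zero at all other leaves has a clock vector that depends only on $\eps(g)+\eps(-g)$. Suppose that the resulting linear forms vanish. Then for $v\neq o$ the product of the parameters for block $C$ on the edges from $v$ down to a leaf does not depend on the leaf. Call it $z_{v,C}$. Let $A_C$ and $B_C$ be the corresponding products from the root through $o'$ and through $o''$. The linear forms also give $A_CB_{-C}=A_{-C}B_C$. Let $z_{o,C}=z_{o,-C}$ be a square root of this number. Then $q_f=s\,z^{x(f)}$ for every closed flow $f$.
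\end{proof}

\section{Generators of the Jukes-Cantor Ideal}

Throughout this section $r=1$ and $|G|\geq3$. We prove the following result.

\begin{thm}\label{thm:jc}
For every tree $T$ with at least three leaves, $\gen(T)=3$.
\end{thm}

The \emph{pattern} of a flow is its $0/1$ vector of counts. Flows with the same pattern differ by a move of degree one, so we work with tables of patterns. Every nonzero element of $G$ is a sum of two nonzero elements. Hence the patterns are exactly the $0/1$ labelings whose types are among $(0,0;0)$, $(1,1;0)$, $(1,0;1)$, $(0,1;1)$ and $(1,1;1)$. These five points satisfy a single primitive affine relation,
\begin{equation}\label{eq:cubic}
(0,0;0)+2\,(1,1;1)=(1,1;0)+(1,0;1)+(0,1;1).
\end{equation}
We can apply it at one node by cutting three rows there and reassembling the pieces. It follows, as in \cite{SS}, that tables of the same size with the same counts are connected by moves of degree three. It remains to change the counts.

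\begin{lemma}\label{lem:triangle}
A triple $(a,b,c)\in\{0,\dots,m\}^3$ is a sum of $m$ types if and only if it satisfies the three triangle inequalities.
\end{lemma}

\begin{proof}
Necessity is clear. If $a+b+c$ is even and at most $2m$, take $(a+b-c)/2$ copies of $(1,1;0)$, the analogous numbers of $(1,0;1)$ and $(0,1;1)$, and fill up with $(0,0;0)$. Otherwise all three triangle inequalities are strict. Subtract $(1,1;1)$ and use induction on $m$.
\end{proof}

Thus, in a nonempty fiber, the possible count vectors are the integer solutions of \eqref{eq:x} with $y_o=0$ and
\begin{equation}\label{eq:box}
x_v/2\leq y_u\leq m\qquad\text{whenever $u$ is a child of $v$.}
\end{equation}

\begin{lemma}\label{lem:arm}
Let $y$ be the count vector of a table of $m\geq2$ patterns, not necessarily closed. Let $\eta$ be the indicator vector of a path from the root to a leaf along which $y_u<m$. Then there are tables with counts $y$ and $y+\eta$ that have $m-2$ rows in common. The root values of the other two rows are $\{0,e\}$ in the first table and $\{1,e\}$ in the second, for some $e$.
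\end{lemma}

\begin{proof}
At each internal node $u$ of the path, let $u'$ be the child on the path. We mark two of the $m$ types at $u$ so that together they have $\min(1,y_{u'})$ ones at $u'$ and $\min(1,y_u)$ ones at $u$. If $y_{u'}=0$ or $y_u=0$, this can be done with $(0,0;0)$ as one of the two. Otherwise, consider the $2\times2$ matrix that counts the rows by their values at $u'$ and $u$. It has no zero row or column, so its diagonal or its antidiagonal is positive. We can therefore mark either $(0,0;0)$ and a type $(1,*;1)$, or $(0,1;1)$ and $(1,1;0)$.

Glue the marked types into two rows and the unmarked types into $m-2$ rows, and attach the parts of the given table that lie off the path. This is the first table. Now at each node of the path replace a marked $(0,0;0)$ by $(1,0;1)$, or replace the marked pair $(0,1;1),(1,1;0)$ by two copies of $(1,1;1)$. The counts go up by one along the path and do not change off the path. So the new marked types also glue into two rows.
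\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jc}]
Consider two tables of size $m\geq3$ in one fiber, with counts $y\neq\bar y$. The difference $\bar y-y$ is additive at every internal node and zero at the root. So there is a node $v$ where it vanishes, with children $v_+$ and $v_-$ where it is positive and negative. Follow a path from $v_+$ to a leaf along which it is positive, and a path from $v_-$ to a leaf along which it is negative. Let $\eta_+$ and $\eta_-$ be their indicator vectors. Then $y^*=y+\eta_+-\eta_-$ satisfies \eqref{eq:x} and lies coordinatewise between $y$ and $\bar y$. By \eqref{eq:box}, it is a count vector of the fiber. By induction on $\|\bar y-y\|_1$, it suffices to find a move of degree three from some table with counts $y$ to some table with counts $y^*$.

List $v_+$ first in the types at $v$. We may assume that $(0,1;1)$ occurs there. Indeed, suppose it does not. Then $(0,0;0)$ occurs, since $y_{v_+}<m$. The number of copies of $(1,1;1)$ is $y_{v_-}+y_v-y_{v_+}$, which is at least two by the triangle inequality for $y^*$. So we may apply \eqref{eq:cubic}.

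Apply Lemma \ref{lem:arm} to $y$ on the clade of $v_+$ and to $y^*$ on the clade of $v_-$. In passing from $y$ to $y^*$, two partial rows change below $v_+$. One changes its value at $v_+$ from $0$ to $1$, and the other keeps its value there. Likewise, two partial rows change below $v_-$, and only one changes its value at $v_-$, from $1$ to $0$. Glue a table with counts $y$ in which the two partial rows that change value are attached to the same copy of $(0,1;1)$. Replace that copy by $(1,0;1)$ and replace the four partial rows. This changes at most three rows and gives counts $y^*$. Hence $\gen(T)\leq3$.

For the lower bound, let $w$ be an internal child of the root, and consider the closed flows with $|x_v|=0$ for all $v\neq w,o$. Their clock vectors are the four in Example \ref{ex:three}. The fiber of the cubic in that example is not connected by moves of degree two.
\end{proof}

\section{Models with Several Rates}

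The goal of this section is to prove two lower bounds.

\begin{thm}\label{thm:linear}
For every model with $r\geq2$ and every $m\geq 2$, there is a tree $T$ with $6m-1$ leaves and $\gen(T)\geq m$.
\end{thm}

\begin{thm}\label{thm:exp}
For K2P there are trees with $n$ leaves and $\gen(T)\geq2^{\Omega(n)}$. For the general group-based model on any group with $|G|\geq3$, there are trees with $n$ leaves and $\set(T)\geq 2^{\Omega(n)}$.
\end{thm}

By Lemma \ref{lem:clade}, a lower bound for one number of leaves holds for all larger numbers. That lemma also shows that when $r\geq2$, the value of $\gen(T)$ for a random tree tends to infinity in probability. We build the required fibers out of small pieces.

\subsection{Gadgets}

Fix a size $m$, and assume $|G|\geq 3$. We write multisets of group elements or of types as words, with exponents for multiplicities.

\begin{definition}
A \emph{gadget} is a tree together with a prescribed clock vector. Its \emph{outputs} are the vectors $y_o(M)$, where $M$ is a table of size $m$ with that clock vector; the rows need not be closed. It \emph{produces} a word if that word lists the nonzero root values of such a table. To \emph{join} two gadgets \emph{with vector $x$} is to place them below a new root with $x_o=x$.
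\end{definition}

A single leaf produces every word of length at most $m$. The \emph{sum} $\Gamma+\Gamma'$ is the join with vector $0$. Each of its outputs is the sum of an output of $\Gamma$ and an output of $\Gamma'$. It produces the product of any words produced by $\Gamma$ and $\Gamma'$ whose total length is at most $m$. Statements about outputs in this subsection also hold for weighted tables, with one exception that we point out.

Call a block \emph{small} if it has fewer than $|G|/2$ elements. At most one block is not small, and that block is its own negative.

\begin{lemma}\label{lem:const}
For $g\neq0$ and $0\leq j\leq m$ there is a gadget $[g^j]$ with two leaves that produces $g^j$ and has the following properties.
\begin{enumerate}
\item Every output has $|y|\leq j$. For $j=1$ and unweighted tables, $|y|=1$.
\item If the block of $g$ is small, the only output is $j\eps(g)$.
\end{enumerate}
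\end{lemma}

\begin{proof}
Use the clock vector of the table $(s,t;g)^j(u,-u;0)^{m-j}$, where $s,t,u$ are nonzero and $s+t=g$. Then $|x|=2m-j$. Every row contributes at most $2$ to $|x|$, and a row with nonzero root value contributes at most $1$. So $|y|\leq j$. If $j=1$, exactly one row of an unweighted table contributes $1$, and its root value is nonzero.

Suppose that the block $C$ of $g$ is small. The sets $G\setminus C$ and $g-(G\setminus C)$ meet, so we can choose $s,t\notin C$; these are automatically nonzero. If possible, choose $u\notin C\cup-C$. Then $x_C=-j$, so $y_C\geq j$ and we are done. Otherwise $C$ and $-C$ are distinct and are the only blocks. Then $s,t\in-C$ and $x_{-C}-x_C=3j$. Rows with root value zero contribute nothing to this difference. Any other row contributes at most $3$, with equality only if its root value is in $C$. So again $y=j\eps(g)$.
\end{proof}

Let $\Gamma-g^j$ be the join of $\Gamma$ and $[(-g)^j]$ with vector $j(\eps(g)+\eps(-g))$.

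\begin{lemma}\label{lem:remove}
Every output of $\Gamma-g^j$ has the form $y-j\eps(g)$ for an output $y$ of $\Gamma$. If $\Gamma$ produces the word $wg^j$, then $\Gamma-g^j$ produces $w$.
\end{lemma}

\begin{proof}
For the first claim we must show that the output of $[(-g)^j]$ is $j\eps(-g)$ in every table of the join. This is Lemma \ref{lem:const} if the block is small. Otherwise $x_o=2j\eps(g)$. Only the rows that are nonzero at the root of $[(-g)^j]$ contribute to $x_o$, and there are at most $j$ of them. So there are exactly $j$, they all cancel, and their values lie in the block of $g$. For the second claim, match the $j$ values $-g$ with $j$ values $g$.
\end{proof}

For a word $w$, we define $[w]$ as a sum of gadgets $[g^j]$, and $\Gamma-w$ by repeated subtraction, treating equal letters together. If $g$ lies in a small block, we also put
\[
\Gamma_{\leq j}=(\Gamma+[g^{m-j}])-g^{m-j}.
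\]
Its outputs are outputs of $\Gamma$ with $|y|\leq j$, and it produces each word of length at most $j$ that $\Gamma$ produces. The number of leaves used by these operations does not depend on the exponents.

\subsection{Unbounded Degree}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $K$ be a largest block and let $P$ be another block. Then $P$ and $-P$ are small. Choose $\alpha\in P$ and $\gamma\in K$, and let $Q$ be the block of $\beta=\gamma-\alpha$. We build a tree and a table $M$ along a path $u_0,w_1,u_1,\dots,w_{m-1},u_{m-1},t,o$, listed from the bottom.

The node $u_0$ is the root of the sum of $[\alpha^{m-1}]$ and a leaf $\ell$, and $M$ is zero at $\ell$. Every later node has the preceding node as its first child. Its second child and its types in $M$ are as follows.
\[
\begin{array}{c|c|l}
\text{node}&\text{second child}&\text{types}\\ \hline
w_i&[(-\alpha)^{m-1}]+[\beta]&(\alpha,-\alpha;0)^{m-i}\,(0,\beta;\beta)\,(\gamma,-\alpha;\beta)^{i-1}\\
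u_i&[\alpha^{m-1}]&(0,\alpha;\alpha)^{m-i-1}\,(0,0;0)\,(\beta,\alpha;\gamma)^i\\
t&\text{a leaf }\ell'&(\gamma,0;\gamma)^{m-1}\,(0,\gamma;\gamma)\\
o&\text{a leaf}&(\gamma,-\gamma;0)^m
\end{array}
\]
The tree has $6m-1$ leaves, and $M$ has exactly one zero at each $u_i$.

Consider any table in the fiber of $M$. By Lemma \ref{lem:const}, the value of $|y|$ is fixed at the root of every bracketed gadget. By \eqref{eq:x}, $|y_{u_i}|=m-1+|y_\ell|$ for all $i$. So the table has either exactly one zero at every $u_i$, or no zero at any $u_i$. Call these tables of the first and of the second kind.

Tables of the second kind exist. Starting from $M$, put $\gamma$ at $\ell$ in the row that vanishes at $u_0$. At each $w_i$ replace $(\alpha,-\alpha;0)(0,\beta;\beta)$ by $(\alpha,\beta;\gamma)(\gamma,-\alpha;\beta)$. At each later $u_i$ replace $(0,0;0)$ by $(\gamma,0;\gamma)$, and at $t$ replace $(0,\gamma;\gamma)$ by $(\gamma,0;\gamma)$. These types glue, and the clock vector is unchanged.

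Now take a table of the first kind, so that $y_\ell=0$. We claim that each copy of $[\beta]$ has output $\eps(\beta)$. This is clear if $Q$ is small. Otherwise $Q=K=-K$, and $x_o=2m\eps(\gamma)$ forces $y_t=m\eps(\gamma)$. Summing \eqref{eq:x} along the path shows that the $K$-coordinates of $y_{\ell'}$ and of the $m-1$ outputs of $[\beta]$ add up to $m$, as they do in $M$. Each is at most one; for $\ell'$ this holds because $x_t=0$ and $|y_{u_{m-1}}|=m-1$. This proves the claim. Hence the counts at the $u_i$, the $w_i$ and their children are those of $M$.

The row that vanishes at $u_{i-1}$ has the same value at $w_i$ as at the second child of $w_i$. This value is nonzero, so it lies in $Q$. All other rows therefore have a value in $-P$ at the second child. Consequently every row that vanishes at $w_i$ has a value in $P$ at $u_{i-1}$.

Next, the $m-i$ rows that vanish at $w_i$ have values in $P\cup\{0\}$ at $u_i$. Only $m-i$ rows have such values, so every other row has a value in $K$ at $u_i$. Thus a row whose value at $u_{i-1}$ is not in $P$ has its value at $u_i$ in $K$. In particular, no row vanishes at two of the nodes $u_0,\dots,u_{m-1}$. There are $m$ rows and $m$ zeros, so every row vanishes at one of them.

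It follows that tables of different kinds have no row in common. So the fiber is not connected by moves of degree less than $m$.
\end{proof}

\subsection{Exponential Degree}

In this subsection outputs refer to unweighted tables for K2P, and to weighted tables for the general group-based model. Let $m=2H$. We first assume that $|G|\geq4$ and that $H$ is a power of two.

Choose $\alpha\neq0$ and $\beta\notin\{0,\alpha,-\alpha,-2\alpha\}$, and put $\gamma=\alpha+\beta$. If $|G|=4$ we take $\alpha$ of order two. For K2P we take the blocks to be $\{\alpha\}$ and $\{\beta,\gamma\}$. Call an output \emph{clean} if it is supported on the blocks of $\alpha,\beta,\gamma$. A clean output can be written uniquely as
\[
y=a\,\eps(\alpha)+b\,(\eps(\beta)+\eps(\gamma))+\theta\,\eps(\gamma),
\]
where for K2P we require $b\in\Z$ and $\theta\in\{0,1\}$. In both cases $a,b\geq0$ and $|y|=a+2b+\theta$. The coordinates $(a,b,\theta)$ are additive in the general model. For K2P they are additive when one summand has $\theta\leq0$, that is, $\theta=0$. We will subtract only the letters $\alpha,\beta,\gamma$, so a clean output of a sum or difference comes from clean outputs of its terms.

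\begin{lemma}\label{lem:sides}
For $1\leq h\leq H/2$ there are gadgets $L$, $B_h$ and $A_h$, whose numbers of leaves are bounded by an absolute constant, with the following properties.
\begin{enumerate}
\item $L$ produces $\alpha^j$ for $0\leq j\leq H$, and its outputs are multiples of $\eps(\alpha)$.
\item $B_h$ produces $\alpha^h$ and $\beta^h\gamma^h$. Its clean outputs have $\theta\leq0$ and $a+b+\theta=h$.
\item $A_h$ produces $\alpha^{2h}$ and $\beta^h\gamma^h$. Its clean outputs have $\theta\leq0$ and $a+2b+\theta\leq2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the general model, join a leaf and $[\beta^H\gamma^H]$ with vector $H(\eps(\beta)+\eps(-\beta))$, and then subtract $\gamma^H$. The types
\[
(-\beta,\beta;0)^{H-j}\,(0,\gamma;\gamma)^{H-j}\,(-\beta,\gamma;\alpha)^j\,(\alpha,\beta;\gamma)^j
\]
show that the result produces $\alpha^j$. If its output is $y$, then the count at the join is $y+H\eps(\gamma)$ and the count at the leaf is $y+H\eps(-\beta)$. Rows with $-\beta$ at the leaf have $0$ or $\alpha$ at the join. These rows and the rows with $\gamma$ at the join account for the whole weight $2H$. So $y$ is a multiple of $\eps(\alpha)$.

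For K2P, replace $[\beta^H\gamma^H]$ by a leaf. The same types are available. The vector at the join forces exactly $H$ rows to have both children in $\{\beta,\gamma\}$. So at most $H$ rows have a value in $\{\beta,\gamma\}$ at the join, and the subtraction removes all of them.

(2) Join a leaf and $[\alpha^H(-\alpha)^H]$ with vector $H(\eps(\alpha)+\eps(-\alpha))$. The types
\[
(0,\alpha;\alpha)^{H-j}\,(\alpha,-\alpha;0)^{H-j}\,(\beta,\alpha;\gamma)^j\,(\gamma,-\alpha;\beta)^j
\]
show that the join produces $\alpha^{H-j}\beta^j\gamma^j$. In any of its tables the leaf and the root have equal counts, and in each row their values differ by $\pm\alpha$.

For K2P, the root therefore has as many values $0$ as values $\alpha$. Hence $\theta=0$ and $a+b=H$. In the general model, the pairs in $\{0,\alpha,\beta,\gamma\}$ that differ by $\pm\alpha$ are $\{0,\alpha\}$, $\{\beta,\gamma\}$ and possibly $\{\alpha,\beta\}$. So for a clean output each row passes between $\{0,\beta\}$ and $\{\alpha,\gamma\}$, which gives $y_\alpha+y_\gamma=H$. Moreover $\gamma$ at the root requires $\beta$ at the leaf, which gives $y_\gamma\leq y_\beta$. In both models, $\theta\leq0$ and $a+b+\theta=H$. Subtract $\alpha^{H-h}$ to obtain $B_h$.

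(3) Take $A_h=(B_h+L)_{\leq2h}$.
\end{proof}

The next gadget trades one copy of $\gamma$ for exponentially many copies of $\alpha$.

\begin{prop}\label{prop:double}
For $h=1,2,4,\dots,H$ there is a gadget $Z_h$ with $O(1+\log h)$ leaves that produces both $\gamma$ and $\alpha^h$, and whose clean outputs satisfy
\begin{equation}\label{eq:Z}
a+b+h\theta\leq h.
\end{equation}
\end{prop}

\begin{proof}
Let $Z_1=\Gamma_{\leq1}$, where $\Gamma$ is a leaf. Given $Z_h$ with $h\leq H/2$, put
\[
Y_h=(Z_h+B_h)-\alpha^h,\qquad Z_{2h}=(Y_h+A_h)-\beta^h\gamma^h.
\]
Then $Y_h$ produces $\gamma$ and $\beta^h\gamma^h$, so $Z_{2h}$ produces $\gamma$ and $\alpha^{2h}$. All the words involved have length at most $4h\leq m$.

Clean outputs of $B_h$ satisfy \eqref{eq:Z}, because $\theta\leq 0$. Hence so do those of $Y_h$. Doubling this inequality and using $a\geq0$ gives
\begin{equation}\label{eq:Y}
a+2b+2h\theta\leq2h
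\end{equation}
for $Y_h$. Clean outputs of $A_h$ also satisfy \eqref{eq:Y}, and hence so do those of $Z_{2h}$. Since $b\geq0$, this implies $a+b+2h\theta\leq 2h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Suppose that $|G|\geq4$, and consider the tables of closed flows of the gadget $(Z_H+Z_H)-\alpha^H\gamma$. Its tree has $O(\log H)$ leaves. The outputs of the two copies of $Z_H$ add up to $H\eps(\alpha)+\eps(\gamma)$. So they are clean, both have $b=0$, their values of $a$ add up to $H$, and their values of $\theta$ add up to $1$. Therefore \eqref{eq:Z} is an equality for both. At the root $v$ of the first copy we obtain
\[
y_v=(1-\theta)H\,\eps(\alpha)+\theta\,\eps(\gamma),
\]
and both $\theta=0$ and $\theta=1$ occur. For K2P these are the only values of $\theta$, and a move between them changes at least $H$ rows. For the general model, the space $\Lambda$ of Lemma \ref{lem:point} is spanned by the primitive vector $H\eps(\alpha)-\eps(\gamma)$. So $\set(T)\geq H$.

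Now let $G=\Z_3$, write outputs as $(y_1,y_2)$, and let $H$ be large. The construction of $L$ works unchanged with $\alpha=\beta=2$ and $\gamma=1$. We construct gadgets $Z(a,b)$ that produce $1^b$ and $2^a$ and whose outputs satisfy $ay_1+by_2\leq ab$. Take $Z(1,1)=\Gamma_{\leq 1}$, where $\Gamma$ is a leaf. Given $Z(a,b)$, join
\[
Z(a,b)+[1^a]\qquad\text{and}\qquad [1^{m-a-b}2^a]+L
\]
with vector $(a,a)$, and subtract $1^{m-a-b}$. The result produces $1^b$ and $2^{a+b}$, by means of the two lists of types
\begin{gather*}
(1,2;0)^a\,(1,0;1)^b\,(0,1;1)^{m-a-b},\\
(1,1;2)^a\,(2,2;1)^a\,(0,2;2)^b\,(0,1;1)^{m-2a-b}.
\end{gather*}
If $Z(a,b)$ and $L$ have outputs $(y_1,y_2)$ and $(0,j)$, the new output is $(y_1,y_2+j)$. At the join, the rows with first child $1$ and second child nonzero have weight at least $(y_1+a)+(m-b+j)-m$. Each of them contributes $1$ to $(2x_1+x_2)/3=a$, and no row contributes a negative amount. So $y_1+j\leq b$, and
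\[
(a+b)y_1+b(y_2+j)\leq ab+b^2.
\]
Thus we have built $Z(a+b,b)$. Negation turns it into $Z(b,a+b)$. After $k$ steps, $a$ and $b$ are consecutive Fibonacci numbers and there are $O(k)$ leaves. In the tables of closed flows of $(Z(a,b)+Z(a,b))-1^b2^a$, both copies satisfy their inequality with equality. So at the root of the first copy $\Lambda$ is spanned by the primitive vector $(b,-a)$, and Lemma \ref{lem:point} applies.
\end{proof}

\section{The Kimura 3-Parameter Model on Typical Trees}

The trees of the previous section were built for the purpose. We now show that for K3P it is enough for a tree to have many disjoint clades of moderate size.

\begin{thm}\label{thm:typical}
For every $\delta\in(0,1)$ there is a constant $K$ with the following property. If $T$ has $B\geq K$ disjoint clades with at least $K$ leaves each, then some strictly positive probability distribution outside $V_T$ satisfies every K3P invariant of $T$ of degree at most $2^{B^{1-\delta}}$.
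\end{thm}

\begin{cor}\label{cor:random}
Fix $\delta>0$. With probability tending to one, the conclusion of Theorem \ref{thm:typical} holds with degree $2^{n^{1-\delta}}$ for a uniform or Yule-Harding tree with $n$ leaves. It also holds for all sufficiently large complete binary trees.
\end{cor}

\begin{proof}
Distinct clades of the same size are disjoint. By the fact quoted in Section 2, we may apply the theorem with a smaller $\delta$ and with $B=\Omega(n)$.
\end{proof}

The proof has three parts. We attach rational numbers to certain linear inequalities on flows, and show that a sufficiently tall tree realizes any given number. We then show that these numbers can be multiplied at the nodes of the tree. Finally, a number with a large numerator gives a space to which Lemma \ref{lem:point} applies.

\subsection{Tight Families}

Write $G=\{0,1,2,3\}$, where every element is its own negative and the sum of two distinct nonzero elements is the third. Every permutation of $\{1,2,3\}$ is an automorphism. In this section $e_i=\eps(i)$, the symbols $y_1,y_2,y_3$ denote the coordinate forms on $\R^3$, and
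\[
t_1=y_2+y_3,\qquad t_2=y_1+y_3,\qquad t_3=y_1+y_2.
\]
For a flow with values $g,h$ at the children of $v$, we have $t_i(x_v)=2$ if $g,h\notin\{0,i\}$, and $t_i(x_v)=0$ otherwise.

\begin{definition}
A \emph{tight family} on a tree consists of a linear form $\pi=(\pi_1,\pi_2,\pi_3)$ with nonnegative coefficients, a set $\Phi$ of flows containing the zero flow, and a linear form $c$, such that the \emph{slack}
\[
\sigma(f)=c(x(f))+\pi(y_o(f))
\]
is nonnegative on all flows and zero on $\Phi$. Its \emph{values} are the elements $f(o)$ for $f\in\Phi$. A vector $\xi\in\R^3$ is a \emph{direction} if some real combination $\nu$ of elements of $\Phi$ has $x(\nu)=0$ and $y_o(\nu)=\xi$. We call $\nu$ a \emph{witness} for $\xi$. The directions form a subspace of $\ker\pi$. The family is \emph{full} if it has all four values and every vector of $\ker\pi$ is a direction.
\end{definition}

If $i$ is not a value, we may increase $\pi_i$ and still have a tight family.

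\begin{example}
On any tree, fix a path from the root to a leaf and a set $X$ with $0\in X\subset G$. The flows that equal some $g\in X$ on the path and vanish elsewhere form a tight family with $\pi=0$ and $c=0$. Its directions are spanned by $\eps(X)$. We call such a family \emph{trivial}.
\end{example}

The \emph{counts} of a pair $(g,h)$ are $(\eps(g),\eps(h),\eps(g+h))$, and we extend this linearly to combinations of pairs.

\begin{lemma}\label{lem:glue}
Let $(\pi',\Phi',c')$ and $(\pi'',\Phi'',c'')$ be tight families on the clades of $o'$ and $o''$. Suppose that
\[
\pi=\pi'+\sum_i(\mu_i't_i+\kappa_i'y_i)=\pi''+\sum_i(\mu_i''t_i+\kappa_i''y_i)
\]
with nonnegative coefficients. Let $A$ be a set of pairs containing $(0,0)$, whose first entries are exactly the values of $\Phi'$ and whose second entries are exactly the values of $\Phi''$. Suppose that for every $(g,h)\in A$ and every $i$,
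\begin{itemize}
\item if $\mu_i'>0$ and $g\notin\{0,i\}$, then $h\notin\{0,i\}$; if $\kappa_i'>0$, then $g\neq i$;
\item if $\mu_i''>0$ and $h\notin\{0,i\}$, then $g\notin\{0,i\}$; if $\kappa_i''>0$, then $h\neq i$.
\end{itemize}
Then the flows glued from $\Phi'$ and $\Phi''$ along pairs in $A$ form a tight family with form $\pi$ and slack $\sigma\geq\sigma'+\sigma''$.

Suppose further that $\xi'$ and $\xi''$ are directions of the two families, and that a real combination of pairs in $A$ has counts $(\xi',\xi'',\xi'+\xi'')$. Then $\xi'+\xi''$ is a direction. It has a witness that restricts to any given witnesses for $\xi'$ and $\xi''$, up to multiples of the zero flow.
\end{lemma}

\begin{proof}
Put $c=c'+c''+\pi(x_o)-\frac12\sum_i(\mu_i'+\mu_i'')t_i(x_o)$. For a flow with pair $(g,h)$, equation \eqref{eq:x} shows that $\sigma-\sigma'-\sigma''$ is the sum of
\[
\sum_i\mu_i'\big(t_i(\eps(g))-\tfrac12t_i(x_o)\big)+\sum_i\kappa_i'\,y_i(\eps(g))
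\]
and the analogous expression for $h$. All terms are nonnegative, and they vanish on $A$.

Let $\nu',\nu''$ be the witnesses and $\zeta$ the combination of pairs. Using the zero flow and the pair $(0,0)$, we may assume that all three have total weight zero. Then $\nu'$ and $\zeta$ give the same weight to each first entry, and $\nu''$ and $\zeta$ give the same weight to each second entry. Choose $f'_g\in\Phi'$ and $f''_h\in\Phi''$ for each value, and start with $\sum\zeta(g,h)\,(f_g',f_h'')$. For each $f\in\Phi'$, with value $g$, choose $h$ with $(g,h)\in A$ and add $\nu'(f)\big((f,f''_h)-(f'_g,f''_h)\big)$. Do the same for $\Phi''$. The result restricts to $\nu'$, $\nu''$ and $\zeta$, so it is a witness.
\end{proof}

A tight family on a clade extends to any tree containing that clade, with the same form, values and directions. To see this, glue repeatedly with a trivial family along the pairs $(g,0)$, taking $\kappa''_i=\pi_i$. We call this \emph{padding}.

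\begin{definition}
A tree \emph{realizes} a positive rational number $\rho$ if it has a full tight family with
\[
\pi=\omega_1t_1+\omega_2t_2+\omega_3t_3,\qquad \omega_2/\omega_3=\rho,\qquad 0\leq\omega_1\leq\min(\omega_2,\omega_3).
\]
The \emph{axis} of the family is the line $\ker\pi\cap\ker t_1$.
\end{definition}

We may rescale such a family, and we may permute the indices, in which case the axis is permuted with them. In particular, a tree that realizes $\rho$ also realizes $1/\rho$.

\subsection{Tall Trees}

\begin{prop}\label{prop:tall}
Every positive rational number is realized by all trees of sufficiently large height.
\end{prop}

\begin{proof}
We work up a long path, at each node applying Lemma \ref{lem:glue} with a trivial family on the second child, which lies off the path. Call a tight family an \emph{$(a,b)$-family} if its form is $(a+b,a,b)$, its values are $0,2,3$, and all vectors in $\ker\pi\cap\ker y_1$ are directions. We obtain a $(0,1)$-family by gluing two trivial families along $(0,0),(2,0),(1,2)$ with $\pi=y_3$, and then increasing $\pi_1$ to $1$.

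Take an $(a,b)$-family. By symmetry we may assume $a\leq b$. In each of the next three steps $\pi=\pi'$, and the pairs $(g,0)$ carry directions upward.

First write $\pi=at_1+(a+b)y_1+(b-a)y_3$, and glue along $(0,0)$, $(2,0)$, $(3,0)$ and $(3,2)$. The new family has all four values.

Next write $\pi=bt_2+at_3$, and glue along all pairs $(g,0)$ and $(1,h)$. The combination $(1,2)+(1,3)-(1,1)-(1,0)$ has counts $(0,\xi,\xi)$ with $\xi=e_2+e_3-e_1$. This is a second independent direction. So the family is full, and it realizes $b/a$ if $a>0$.

Finally, permute the indices in any way, and call the resulting form $(s,a',b')$. It is a nonnegative combination of the $t_i$, so $s\leq a'+b'$. Use that combination to glue along $(0,0)$, $(2,0)$, $(3,0)$ and $(1,1)$. The value $1$ no longer occurs, so we may increase $\pi_1$ to $a'+b'$. This gives an $(a',b')$-family.

Thus three nodes take us from $(a,b)$ to either of $(a,a+b)$ and $(a+b,b)$. By the Euclidean algorithm, we reach every pair of coprime positive integers. Padding completes the proof.
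\end{proof}

\subsection{Multiplying at a Node}

Consider the set of pairs
\[
A_0=\{(0,0),(0,2),(1,0),(1,1),(1,2),(1,3),(2,2),(3,2),(3,3)\}.
\]
It satisfies the conditions of Lemma \ref{lem:glue} when only $\mu_1'$ and $\mu_2''$ are nonzero. The combinations
\begin{equation}\label{eq:left}
(1,0)\qquad\text{and}\qquad(2,2)-(3,3)+(1,3)-(1,2)
\end{equation}
have counts $(\xi,0,\xi)$ with $\xi=e_1$ and $\xi=e_2-e_3$, and these vectors span $\ker t_1$. Likewise
\begin{equation}\label{eq:right}
(0,2)\qquad\text{and}\qquad(1,1)-(3,3)+(3,2)-(1,2)
\end{equation}
have counts $(0,\xi,\xi)$ with $\xi=e_2$ and $\xi=e_1-e_3$, and these span $\ker t_2$.

\begin{prop}\label{prop:join}
If the clades of $o'$ and $o''$ realize $\rho'\geq1$ and $\rho''\geq1$, then the tree realizes $\rho'/\rho''$. Every nonzero vector on the new axis has a witness that is glued from witnesses for nonzero vectors on the two old axes, and the latter witnesses may be chosen freely.
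\end{prop}

\begin{proof}
Rescale and permute so that
\[
\pi'=s't_1+\rho't_2+t_3,\qquad \pi''=\rho''t_1+s''t_2+t_3,\qquad 0\leq s',s''\leq1.
\]
Let $\pi=\rho''t_1+\rho't_2+t_3$. Then $\pi-\pi'$ and $\pi-\pi''$ are nonnegative multiples of $t_1$ and $t_2$, so we may glue along $A_0$. All four values occur. In the coordinates $(t_1,t_2,t_3)$, the old axes are spanned by $(0,-\rho'',\rho'\rho'')$ and $(\rho',0,-\rho'\rho'')$. By \eqref{eq:left} and \eqref{eq:right}, both are directions of the new family, and they span $\ker\pi$. So the family is full. Its smallest coefficient is that of $t_3$, so it realizes $\rho'/\rho''$ with axis $\ker\pi\cap\ker t_3$. This axis is spanned by the sum of the two vectors above.
\end{proof}

In other words, we can multiply two realized numbers if they lie on opposite sides of $1$. To arrange this throughout a tree, we need every node to be close to a leaf.

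\begin{lemma}\label{lem:prune}
Let $0<\eta<1$ and $2^{1-D}\leq\eta$. Every tree with $B$ leaves has a restriction with at least $B^{1-\eta}$ leaves in which every node has a descendant leaf at distance at most $D$.
\end{lemma}

\begin{proof}
We use induction on $B$, the case $B=1$ being trivial. Starting at the root, move to the child with fewer leaves, breaking ties arbitrarily, until a leaf is reached or $D$ steps have been taken. Keep one leaf of the clade reached, and apply induction to the clades that hang off this path. The result has the required distance property.

Let the first of these clades have $B_1$ leaves, and put $B_2=B-B_1\leq B_1$. Before applying induction we have discarded at most $2^{1-D}B_2\leq\eta B_2$ leaves. By subadditivity and then concavity of $s\mapsto s^{1-\eta}$, the number of leaves kept is at least
\[
B_1^{1-\eta}+(1-\eta)B_2^{1-\eta}\geq B_1^{1-\eta}+(1-\eta)B_1^{-\eta}B_2\geq B^{1-\eta}.\qedhere
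\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Choose an integer $D$ as in Lemma \ref{lem:prune} for $\eta=\delta/2$. By Proposition \ref{prop:tall}, we can take $K$ so large that every tree with at least $K$ leaves realizes each of the finitely many numbers
\[
\rho=2^i3^e\quad\text{with}\quad i\in\Z,\quad e\in\{-1,0,1\},\quad |\log_2\rho|\leq D+1.
\]
Contract the $B$ given clades to leaves, restrict to these leaves, and apply Lemma \ref{lem:prune}. We obtain a tree $R$ with $N\geq B^{1-\delta/2}$ leaves. We regard its nodes as nodes of $T$, and use padding to pass through the suppressed nodes.

Let $w$ be the larger child of the root of $R$, and let $v$ be the larger child of $w$. Then $v$ has at least $N/4$ leaves below it. Choose a node $u$ below $v$ that has between one third and two thirds of these leaves. Put $k=\lceil N/12\rceil$. Give the label $+1$ to $k$ leaves below $u$, the label $-1$ to $k$ leaves below $v$ but not below $u$, and the label $0$ to all other leaves of $R$. Let $e(z)$ be the sum of the labels below a node $z$.

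We claim that if the nearest leaf of $R$ below $z$ is at distance $j$, then the clade of $z$ realizes every $\rho=2^i3^{e(z)}$ with $|\log_2\rho|\leq D+1-j$. This holds for $j=0$ by the choice of $K$. For $j>0$ we may assume the claim for both children. Let $z'$ be a child whose nearest leaf is at distance $j-1$. Choose $\rho''=2^{i''}3^{e(z'')}$ in $[1/2,1]$ if $\rho\geq1$, and in $[1,2]$ if $\rho<1$. The clade of $z''$ realizes $\rho''$, since its nearest leaf is at distance at most $D$. The clade of $z'$ realizes $\rho/\rho''$, since $|\log_2(\rho/\rho'')|\leq D+2-j$. These two numbers lie weakly on opposite sides of $1$, so Proposition \ref{prop:join} proves the claim.

Both children of $w$ have label sum zero, so both realize $1$. Order them and normalize so that their forms are $s't_1+t_2+t_3$ and $s''t_1+t_2+t_3$ with $s'\leq s''$. They have a common axis; let $\xi$ span it. Glue them with $\pi=\pi''$, along $A_0$ together with all pairs $(0,h)$. By \eqref{eq:left}, some combination of these pairs has counts $(\xi,-\xi,0)$. This gives a witness for the zero direction that restricts to a witness for $\pm\xi$ at $v$. The node $w$ is not the root of $T$. At its parent in $T$, glue with a trivial family along the four pairs $(g,g)$, which is allowed because $\pi$ is a nonnegative combination of the $t_i$. The only value is now $0$. Pad up to the root of $T$.

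We now have a tight family of closed flows on $T$ and a real combination $\nu$ of its elements with $x(\nu)=0$. The family used at $u$ realizes a number $2^i3^k$. Let $\pi_u$ be its form and $\sigma_u$ its slack. By applying the second part of Proposition \ref{prop:join} along the path from $v$ down to $u$, we may take $y_u(\nu)$ to be a nonzero vector on its axis.

Add positive multiples of the zero flow to the positive and negative parts of $\nu$, so as to obtain weighted tables $W$ and $W'$ of the same size. They have the same clock vector. So the space $\Lambda$ of Lemma \ref{lem:point}, for $W$ and the node $u$, contains the axis. On closed flows the slack $\sigma$ depends only on the clock vector. Hence every weighted table of closed flows with the clock vector of $W$ has $\sigma=0$, and therefore $\sigma_u=0$. This determines $\pi_u(y_u)$, so $\Lambda\subset\ker\pi_u$. Thus $\Lambda$ is either the axis or the plane $\ker\pi_u$.

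An integer vector with entries in $[-d,d]$ has integer $t$-coordinates in $[-2d,2d]$. If such a vector spans the axis, then $3^k\leq2d$. If two of them span $\ker\pi_u$, their cross product in $t$-coordinates is an integer vector proportional to the coefficients $(\omega_1,\omega_2,\omega_3)$ of $\pi_u$, so $3^k\leq8d^2$. Since $k\geq B^{1-\delta/2}/12$, both inequalities fail for $d\leq 2^{B^{1-\delta}}$ once $K$ is large enough. The theorem now follows from Lemma \ref{lem:point}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1 (1991), 228--266.

\bibitem{CHS} B.~Chor, M.~D. Hendy and S.~Snir. Maximum likelihood Jukes-Cantor triplets: analytic solutions. \emph{Mol. Biol. Evol.} 23 (2006), 626--632.

\bibitem{CH} J.~I. Coons and B.~Hollering. Identifiability of the rooted tree parameter under the Cavender-Farris-Neyman model with a molecular clock. arXiv:2303.12058.

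\bibitem{CS} J.~I. Coons and S.~Sullivant. Toric geometry of the Cavender-Farris-Neyman model with a molecular clock. \emph{Adv. in Appl. Math.} 123 (2021), 102119. arXiv:1805.04175.

\bibitem{DO} J.~A. De Loera and S.~Onn. Markov bases of three-way tables are arbitrarily complicated. \emph{J. Symbolic Comput.} 41 (2006), 173--181.

\bibitem{DS} P.~Diaconis and B.~Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} 26 (1998), 363--397.

\bibitem{DK} J.~Draisma and J.~Kuttler. On the ideals of equivariant tree models. \emph{Math. Ann.} 344 (2009), 619--644.

\bibitem{ES} S.~N. Evans and T.~P. Speed. Invariants of some probability models used in phylogenetic inference. \emph{Ann. Statist.} 21 (1993), 355--377.

\bibitem{HP} M.~D. Hendy and D.~Penny. Complete families of linear invariants for some stochastic models of sequence evolution, with and without the molecular clock assumption. \emph{J. Comput. Biol.} 3 (1996), 19--31.

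\bibitem{MV1} M.~Micha\l{}ek and E.~Ventura. Finite phylogenetic complexity and combinatorics of tables. \emph{Algebra Number Theory} 11 (2017), 235--252.

\bibitem{MV2} M.~Micha\l{}ek and E.~Ventura. Phylogenetic complexity of the Kimura 3-parameter model. \emph{Adv. Math.} 343 (2019), 640--680.

\bibitem{Sturmfels} B.~Sturmfels. \emph{Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, 1996.

\bibitem{SS} B.~Sturmfels and S.~Sullivant. Toric ideals of phylogenetic invariants. \emph{J. Comput. Biol.} 12 (2005), 204--228.

\end{thebibliography}

\end{document}
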